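\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\widetilde{\phi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{remark}{Remark}

\title{A short proof of the determinant formulas\\
for the Painlev\'e $\tau$-functions of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Abstract.}
Yamada's Giambelli and Jacobi--Trudi formulas for the $\tau$-functions of
type $A$ are proved by applying one permutation to one triangular
determinant. The normalization by hook products comes out of the same
computation.

\section{Introduction}

Noumi and Yamada \cite{NY1} let the Weyl group of a generalized Cartan
matrix act birationally on variables $\alpha_i,f_i,\tau_i$, in a way that
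extends the B\"acklund transformations of the Painlev\'e equations. They
conjectured that the factor $\phi_w(\Lambda_k)$ in
$$
w(\tau_k)=\phi_w(\Lambda_k)\,\tau^{w\Lambda_k}
$$
is a polynomial. Yamada \cite{Y} settled this for type $A$ by writing
$\phi_w(\Lambda_k)$ as a determinant of Giambelli type, and also as one of
Jacobi--Trudi type.

The proof in \cite{Y} checks that each determinant transforms correctly
when a node is added to a Young diagram. It needs a recursion for the hook
product, a condensation identity for the reflection $s_0$, and a further
induction for the Jacobi--Trudi formula. The closest later proof, in
Noumi's book \cite{N}, rests on the Gauss decomposition: each $s_i$ is
realized as a gauge transformation of a triangular matrix, and its effect
is followed through the minors of the diagonalizing matrix. Polynomiality
for all symmetrizable Cartan matrices was obtained with Kac--Moody groups
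in \cite{NY2} and with translation functors in \cite{K}.

In this paper we prove both formulas without these steps. The rows of the
Jacobi--Trudi matrix obey a three-term recurrence, which reduces them to
$$
x,\quad y,\quad Vx,\quad Vy,\quad V^2x,\quad\ldots,
$$
where $V$ is diagonal and the entries of $x$ and $y$ are $\tau$-functions.
In this form, permutations of the positive integers merely permute the
columns. Every maximal minor is therefore the image of the first one,
which is a product of diagonal entries. The generators $s_i$ are applied
explicitly to a determinant only in the evaluation of hooks.

That evaluation (Lemma 1) and the deduction of polynomiality follow
\cite{Y}, and both are written out in full. The reduced rows are those of a
classical determinant in rational interpolation; see Remark 2.

\section{The $\tau$-functions}

We work with $A_\infty$ and treat $A^{(1)}_l$ in Remark 1.
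Let $K=\mathbb{C}(v;f;\tau)$ be the field generated by independent
variables $v_i,f_i,\tau_i$ $(i\in\Z)$, and put $\alpha_i=v_i-v_{i+1}$.
The automorphism $s_i$ of $K$ exchanges $v_i$ and $v_{i+1}$, acts by
$$
s_i(f_{i\pm1})=f_{i\pm1}\pm\frac{\alpha_i}{f_i},\qquad
s_i(\tau_i)=f_i\,\frac{\tau_{i-1}\tau_{i+1}}{\tau_i},
$$
and fixes the other variables. As in \cite{Y}, the starting point is that
$s_i^2=(s_is_{i+1})^3=1$ and $s_is_j=s_js_i$ for $|i-j|>1$
\cite[\S\S1--2]{NY1}. Thus the group $W$ of finitely supported permutations
of $\Z$ acts on $K$, with $s_i=(i,i+1)$ and $w(v_b)=v_{w(b)}$. The
automorphism $\pi$ raises all indices by one, so that
$\pi s_i=s_{i+1}\pi$.

A \emph{Maya diagram} is a set $M=\Z_{\le r}\cup B$ with
$B\subset\Z_{>r}$ finite. We can write $M=w(\Z_{\le k})$ with $w\in W$ and
$k=r+|B|$, and we put $\tau_M=w(\tau_k)$. This does not depend on $w$,
because the stabilizer of $\Z_{\le k}$ is generated by the $s_i$ with
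$i\ne k$, all of which fix $\tau_k$. By construction,
\begin{equation}\label{equiv}
w(\tau_M)=\tau_{w(M)}\quad(w\in W),\qquad \pi(\tau_M)=\tau_{M+1}.
\end{equation}
Put $t_b=\tau_b/\tau_{b-1}$ and $t^M=\tau_r\prod_{b\in B}t_b$, which is
independent of $r$. Define
$$
\phi_M=\frac{\tau_M}{t^M},\qquad
N_M=\prod_{\substack{a<b\\ a\notin M,\ b\in M}}(v_a-v_b),\qquad
\tp_M=\frac{\phi_M}{N_M}.
$$
We have $\phi_{\Z_{\le k}}=1$. Since $s_i(t_i)=f_it_{i+1}$, and $s_i$ fixes
$t_b$ for $b\neq i,i+1$, we also have
\begin{equation}\label{step}
\phi_{s_i(M)}=f_i\,s_i(\phi_M)\qquad\text{if } i\in M,\ i+1\notin M.
\end{equation}

The monomial $t^M$ is $\tau^{w\Lambda_k}$, so $\phi_M=\phi_w(\Lambda_k)$.
By the shift $\pi$ it is enough to state the results for $k=0$. In that
case $M$ corresponds to a partition $\lambda$, with conjugate $\lambda'$,
by
$$
M=\{\lambda_i-i+1\mid i\ge1\},\qquad
\Z\setminus M=\{j-\lambda'_j\mid j\ge1\}
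$$
(see \cite[I.1]{M1}). A node $(i,j)$ lies in $\lambda$ exactly when
$j-\lambda'_j<\lambda_i-i+1$. Hence
$$
N_M=\prod_{(i,j)\in\lambda}(v_{j-\lambda'_j}-v_{\lambda_i-i+1}),
$$
which is the hook product $N_w$ of \cite{Y}, and $\tp_M=\tp_w(\Lambda_0)$.
The move in \eqref{step} adds a node of color $i$, where the color of a
node is its column index minus its row index. The \emph{Frobenius symbol}
of $\lambda$ is the pair
$$
I=\{p>0\mid p\in M\},\qquad J=\{q\ge0\mid -q\notin M\},
$$
both sets being listed in decreasing order.

\begin{example}
For $\lambda=(1),(2),(1,1)$, the function $\tp_M$ is respectively
$$
\frac{f_0}{\alpha_0},\qquad
\frac{f_0f_1-\alpha_1}{(\alpha_0+\alpha_1)\alpha_1},\qquad
\frac{f_{-1}f_0+\alpha_{-1}}{(\alpha_{-1}+\alpha_0)\alpha_{-1}}.
$$
\end{example}

\section{The determinant formulas}

For $p\ge1$ and $q\ge0$, the hook $(p,1^q)$ has Maya diagram
$(\Z_{\le0}\setminus\{-q\})\cup\{p\}$. We write $\phi_{p,q}$ and
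$\tp_{p,q}$ for its functions.

\begin{lemma}
The function $\phi_{p,q}$ equals the tridiagonal determinant
$$
X_{p,q}=\det\begin{bmatrix}
f_{-q}&1&&\\
\beta_{-q+1}&f_{-q+1}&\ddots&\\
&\ddots&\ddots&1\\
&&\beta_{p-1}&f_{p-1}
\end{bmatrix},\qquad
\beta_j=\begin{cases}v_j-v_p&(j>0),\\ v_j-v_{-q}&(j\le0).\end{cases}
$$
\end{lemma}

\noindent
(Two indices in the definition of $\beta_j$ are misprinted in the arXiv
version of \cite{Y}. The values above agree with the examples there.)

\begin{proof}
In the matrix of $X_{p+1,q}$, eliminate the last row and column using the
pivot $f_p$. As $\beta_p=\alpha_p$ in this matrix, $f_{p-1}$ becomes
$f_{p-1}-\alpha_p/f_p$, and what remains is $s_p$ applied to the matrix of
$X_{p,q}$. Likewise, eliminating the first row and column of $X_{p,q+1}$,
where $\beta_{-q}=-\alpha_{-q-1}$, leaves $s_{-q-1}$ applied to the matrix
of $X_{p,q}$. Thus
$$
X_{p+1,q}=f_p\,s_p(X_{p,q}),\qquad
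X_{p,q+1}=f_{-q-1}\,s_{-q-1}(X_{p,q}).
$$
By \eqref{step} the $\phi_{p,q}$ obey the same rules, and
$\phi_{1,0}=f_0=X_{1,0}$.
\end{proof}

Put $h^{(j)}_k=\pi^j(\tp_{k,0})$ for $k\ge1$, with $h^{(j)}_0=1$ and
$h^{(j)}_k=0$ for $k<0$. In the following three statements, which are the
results of \cite{Y}, $w$ is any element of $W$, and $\lambda$ and $(I,J)$
are the partition and Frobenius symbol of $M=w(\Z_{\le0})$.

\begin{theorem}
$\displaystyle \tp_M=\det\bigl(\tp_{p,q}\bigr)_{p\in I,\,q\in J}$.
\end{theorem}

\begin{theorem}
$\displaystyle \tp_M=\det\bigl(h^{(1-j)}_{\lambda_i-i+j}\bigr)
_{1\le i,j\le l(\lambda)}$, where $l(\lambda)$ is the length of $\lambda$.
\end{theorem}

\noindent
Both are proved in Section 4.

\begin{corollary}
$\phi_M\in\Z[\alpha;f]$. Its part of highest degree in $f$ is
$\prod_if_i^{\nu_i}$, where $\nu_i$ counts the nodes of color $i$ in
$\lambda$.
\end{corollary}

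\begin{proof}
Start from $\phi_{\Z_{\le0}}=1$ and add nodes by \eqref{step}. If
$\phi_M\in\Z[\alpha;f]$, then $\phi_{s_i(M)}\in\Z[\alpha;f][f_i^{-1}]$.
Theorem 1 and Lemma 1 show that $\phi_{s_i(M)}\in\mathbb{Q}(\alpha)[f]$, so
no negative power of $f_i$ occurs. Since $s_i$ changes each $f_j$ only by
terms of lower degree in $f$, the top part is multiplied by $f_i$.
\end{proof}

\section{Proof of the theorems}

Put $H_{a,b}=h^{(a)}_{b-a}$, so that $H_{b,b}=1$ and $H_{a,b}=0$ for
$a>b$. For $a\le b$, the definitions give
\begin{equation}\label{HD}
H_{a,b}=\frac{D_{a,b}}{\prod_{a\le k<b}(v_k-v_b)},\qquad\text{where}\quad
D_{a,b}=\phi_{\Z_{<a}\cup\{b\}} .
\end{equation}

\begin{lemma}
$H_{a+2,b}=(v_b-v_a)H_{a,b}+f_aH_{a+1,b}$ for all $a,b\in\Z$.
\end{lemma}

\begin{proof}
For $b\le a$ all three terms vanish, and for $b=a+1$ the claim is
$H_{a,a+1}=f_a/\alpha_a$. For $b\ge a+2$, expand
$D_{a,b}=\pi^a(X_{b-a,0})$ along its first row:
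\begin{equation}\label{cont}
D_{a,b}=f_aD_{a+1,b}+(v_b-v_{a+1})D_{a+2,b}.
\end{equation}
Now divide by $\prod_{a<k<b}(v_k-v_b)$.
\end{proof}

\begin{proposition}
If $M=\Z_{\le r}\cup\{b_1,\dots,b_n\}$ with $r<b_1<\dots<b_n$, then
$$
\tp_M=\det\bigl(H_{r+a,\,b_i}\bigr)_{1\le a,i\le n}.
$$
\end{proposition}

\begin{proof}
Applying $\pi^{-r}$, we may assume $r=0$. Consider the row vectors
$$
u_a=(c_bH_{a,b})_{b\ge1}\quad(a\ge1),\qquad\text{where}\quad
c_b=t_b\prod_{0<k<b}(v_k-v_b).
$$
Let $V$ be the operator that multiplies the $b$-th entry of a vector by
$v_b$. Put $x=u_1$, $y=u_2-f_0u_1$ and
$$
(e_1,e_2,e_3,\dots)=(x,\ y,\ Vx,\ Vy,\ V^2x,\ V^2y,\dots).
$$
Lemma 2 says that $u_{a+2}=Vu_a-v_au_a+f_au_{a+1}$. Since $Ve_a=e_{a+2}$,
it follows inductively that $u_a-e_a$ is a $K$-linear combination of
$e_1,\dots,e_{a-1}$. Hence the minor of the rows $e_1,\dots,e_n$ in the
columns $b_1,\dots,b_n$ is
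\begin{equation}\label{minor}
E(b_1,\dots,b_n)=c_{b_1}\cdots c_{b_n}\det\bigl(H_{a,b_i}\bigr)_{1\le a,i\le n}.
\end{equation}
For the columns $1,\dots,n$ the matrix on the right is unitriangular, so
\begin{equation}\label{first}
E(1,\dots,n)=c_1\cdots c_n=\frac{\tau_n}{\tau_0}\prod_{1\le i<j\le n}(v_i-v_j).
\end{equation}

By \eqref{HD}, and by Lemma 2 with $a=0$, the entries of $x$ and $y$ are
\begin{align*}
x_b&=c_bH_{1,b}=t_bD_{1,b}=\tau_{\Z_{\le0}\cup\{b\}}/\tau_0,\\
y_b&=(v_b-v_0)\,c_bH_{0,b}=-t_bD_{0,b}=-\tau_{\Z_{\le-1}\cup\{b\}}/\tau_{-1}.
\end{align*}
Choose $w\in W$ that fixes $\Z_{\le0}$ pointwise and satisfies $w(i)=b_i$
for $1\le i\le n$. By \eqref{equiv}, $w$ fixes $\tau_0$ and $\tau_{-1}$,
sends $\tau_n$ to $\tau_M$, and sends $x_i,y_i,v_i$ to
$x_{b_i},y_{b_i},v_{b_i}$. Applying $w$ to \eqref{first} therefore gives
\begin{equation}\label{alt}
E(b_1,\dots,b_n)=\frac{\tau_M}{\tau_0}\,\Delta,\qquad
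\Delta=\prod_{1\le i<j\le n}(v_{b_i}-v_{b_j}).
\end{equation}
Finally, sort the factors $v_k-v_{b_i}$ of $c_{b_1}\cdots c_{b_n}$
according to whether $k\notin M$ or $k\in M$. This gives
$$
c_{b_1}\cdots c_{b_n}=\frac{t^M}{\tau_0}\,N_M\,\Delta .
$$
Comparing \eqref{minor} with \eqref{alt}, we obtain
$\det(H_{a,b_i})=\tau_M/(t^MN_M)=\tp_M$.
\end{proof}

Both theorems read $1=1$ for the empty partition, so let
$n=l(\lambda)\ge1$.

\begin{proof}[Proof of Theorem 2]
Apply the Proposition with $r=-n$, and reverse the order of both the rows
and the columns. The entries become
$H_{1-j,\,\lambda_i-i+1}=h^{(1-j)}_{\lambda_i-i+j}$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For $b>-n$, let $\xi_b$ be the column $(H_{a,b})_{-n<a\le0}$. By the
Proposition, any $n$ of these columns, taken with increasing indices
$b_1,\dots,b_n$, have determinant
$\tp_{\Z_{\le-n}\cup\{b_1,\dots,b_n\}}$. The list $(\xi_{1-n},\dots,\xi_0)$
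is a basis of determinant $1$, so we can write
$\xi_p=\sum_{q=0}^{n-1}A_{p,q}\,\xi_{-q}$.

Let $I=\{p_1>\dots>p_d\}$ and $J=\{q_1>\dots>q_d\}$. In the list, replace
$\xi_{-q_i}$ by $\xi_{p_i}$ for each $i$. The new list has determinant
$\det(A_{p_i,q_j})$. Among its indices, $p_i$ exceeds all $q_i$ indices to
its right, and there are no other inversions. Hence
$$
\tp_M=(-1)^{q_1+\dots+q_d}\det\bigl(A_{p_i,q_j}\bigr)
=\det\bigl((-1)^{q_j}A_{p_i,q_j}\bigr).
$$
The same computation with a single replacement gives
$\tp_{p,q}=(-1)^qA_{p,q}$, and the theorem follows.
\end{proof}

\section{Remarks}

\begin{remark}
The case $A^{(1)}_l$ $(l\ge2)$ follows by specialization, as in \cite{Y}.
Let $\rho$ reduce the indices of $\alpha_i,f_i,\tau_i$ modulo $l+1$, and
let $\bar s_i$ be the product of the commuting $s_j$ with
$j\equiv i\pmod{l+1}$. Only finitely many of these factors move a given
element of $K$. If $\sigma_i$ is the $i$-th generator of the affine action,
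then $\rho\bar s_i=\sigma_i\rho$ on the ring $\Z[\alpha;f;\tau^{\pm1}]$, as
one sees on its generators. By the Corollary this ring contains every
$\tau_M$, so $\sigma_i(\rho(\tau_M))=\rho(\tau_{\bar s_i(M)})$. Thus each
affine $\tau$-function is some $\rho(\tau_M)$. The denominators in the two
theorems are products of sums $\alpha_a+\dots+\alpha_{b-1}$, which $\rho$
does not annihilate. So the theorems and the Corollary pass to $A^{(1)}_l$.
\end{remark}

\begin{remark}
By \eqref{cont},
$$
-\frac{y_b}{x_b}=\frac{D_{0,b}}{D_{1,b}}
=f_0+\cfrac{v_b-v_1}{f_1+\cfrac{v_b-v_2}{f_2+\dots+
\cfrac{v_b-v_{b-1}}{f_{b-1}}}}\ .
$$
Hence $f_0,f_1,\dots$ are the coefficients of Thiele's interpolating
continued fraction \cite{T} for the data $(v_b,-y_b/x_b)$, $b\ge1$, and
$s_1,s_2,\dots$ act by reordering the data. Up to column factors, the
minors $E$ are the classical determinants that show Thiele's reciprocal
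differences to be symmetric \cite[Ch.~V]{MT}. This is the idea behind the
Proposition. Interpolation determinants also serve as $\tau$-functions for
special solutions of the elliptic Painlev\'e equation \cite{NTY} and for
discrete Toda systems \cite{D}. We know of no earlier use of them to prove
Theorems 1 and 2.
\end{remark}

\begin{remark}
The rows of $(H_{a,b})$ with $a\le0$ form the Grassmannian frame of
\cite[Remark~4]{Y}. Lemma 2 says that the columns are eigenvectors of a
triangular band matrix, which is the point of contact with \cite{N}. The
passage from the Proposition to Theorem 1 is the usual change of basis for
Pl\"ucker coordinates. The Giambelli formula it yields is known for every
unitriangular matrix, as part of Macdonald's ninth variation of Schur
functions \cite{M2}.
\end{remark}

\end{document}
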